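\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\qf}{q_{\rightarrow}}
\newcommand{\qb}{q_{\leftarrow}}
\newcommand{\arsinh}{\mathop{\mathrm{arsinh}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\qed}{\begin{flushright} $\Box$ \end{flushright}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title{Communication cost and entangling rates of bipartite Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The small incremental entangling theorem says that a Hamiltonian $H$ coupling two particles generates entanglement entropy at a rate $O(\|H\|\log d)$, where $d$ is the smaller of the two dimensions. We prove that a bound of this form holds for the cost of simulating the evolution itself. In the limit of many copies, $e^{iHt}$ can be implemented with vanishing error and no prior entanglement by sending $|t|\,\|H\|(\log d+3.5)$ qubits per copy in each direction. This holds for arbitrarily small $t$, and the coefficient of $\log d$ is optimal in both directions. It implies ancilla-independent rate bounds for distillable entanglement and other mixed-state measures. We also remove the dimension from the entropy bound: if $H$ has operator Schmidt rank $r$, its entangling rate is at most $\|H\|\log(4r+2)$. This follows from a bound in terms of the spectral entangling strength whose leading and constant terms are both optimal.
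\end{abstract}

\section{Introduction}

Let Alice and Bob hold finite-dimensional systems $A$ and $B$ coupled by a Hamiltonian $H$. They also hold local ancillas $a$ and $b$ on which $H$ does not act. We write $U(t)=e^{iHt}$ and $d=\min(\dim A,\dim B)$, and $\log$ denotes the base two logarithm. For a pure state $|\Psi\ra$ of $aABb$, the {\it entangling rate} is the derivative of the entanglement entropy,
\be
\Gamma(\Psi,H)=\left.\frac{dS(aA)}{dt}\right|_{t=0}.
\ee
The small incremental entangling (SIE) theorem asserts that $\Gamma(\Psi,H)=O(\|H\|\log d)$, however large the ancillas are.

SIE is the infinitesimal counterpart of a simpler fact: no unitary on $AB$ changes the entanglement by more than $2\log d$. That fact has an operational explanation. The owner of the smaller particle can send it to the other party, who applies the unitary and sends it back. This protocol costs the same for every $t$, so it says nothing about rates. The main goal of this paper is to find a protocol that explains SIE.

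A {\it protocol} will mean a fixed sequence of local quantum operations and transmissions of qubits, with no entanglement shared in advance. We call a pair $(\qf,\qb)$ {\it achievable} for a unitary $U$ on $AB$ if there are protocols such that
\begin{itemize}
\item Alice sends at most $n\qf+o(n)$ qubits and Bob sends at most $n\qb+o(n)$ qubits;
\item the implemented channel differs from conjugation by $U^{\otimes n}$ by $o(1)$ in the diamond norm as $n\to\infty$.
\end{itemize}
The simulation must therefore work on all inputs, including those entangled across the copies or with ancillas.

\subsection{Previous work}

SIE was conjectured by Kitaev. Bravyi~\cite{B07} proved it in the absence of ancillas, and proved $\Gamma\le 24\|H\|\log d$ for states with at most two distinct Schmidt coefficients. The general case is due to Van Acoleyen, Mari\"en, and Verstraete~\cite{VMV13}, and Audenaert~\cite{A14} lowered their constant. The best bound in terms of $d$ that we know of is Stottmeister's~\cite{S26},
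\be
\label{record}
|\Gamma(\Psi,H)|\le \|H\|\log(e\,d^2).
\ee
Kim et al.~\cite{K25} introduced the spectral entangling strength $J(H)$, defined below, and proved a bound on $\Gamma$ that is linear in $J(H)$. Vershynina~\cite{V15} bounded the growth of the relative entropy of entanglement in systems without ancillas. These are all entropy inequalities, and they do not provide a simulation.

On the side of protocols, Cirac, D\"ur, Kraus, and Lewenstein~\cite{CDKL01} implemented two-qubit evolutions by local operations and classical communication (LOCC) using $O(|t|)$ ebits. See~\cite{Be07,FSXZ26} for refinements. A general $H$ is handled by splitting it into product terms, which costs a factor polynomial in $d$, see~\cite{BHLS03}.

The protocols closest to ours use quantum communication. Anshu, Harrow, and Soleimanifar~\cite{AHS20} simulate lattice dynamics across a boundary to error $\epsilon$ with $O(\tau\log(\tau/\epsilon))$ qubits and unlimited EPR pairs, where $\tau$ is the time multiplied by the boundary size. Feng et al.~\cite{F24} use distributed quantum signal processing, at a cost proportional to the total weight of the terms of the Hamiltonian and to the logarithm of their number. Both protocols repeatedly reflect about an entangled index register, a task studied by Harrow and Leung~\cite{HL11}. For $n$ copies of $U(t)$ both bounds are of order $n\log n$, so neither gives a finite rate.

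\subsection{Summary of results}

Our first result is the following property. By analogy with SIE, we call it small incremental communication.

\begin{theorem}[Small Incremental Communication (SIC)]
\label{thm:SIC}
For every Hamiltonian $H$ on $AB$ and every real $t$, the pair
\be
\qf=\qb=|t|\,\|H\|\,(\log d+\gamma),\qquad \gamma=2+\log e<3.5,
\ee
is achievable for $U(t)$. Conversely, for every $d\ge2$ there is a Hamiltonian with $\|H\|=1$ such that, for $0\le t\le\pi/2$, every pair achievable for $U(t)$ obeys
\be
\label{converse}
\min(\qf,\qb)\ge \sin(t)\,\log\lfloor d/2\rfloor .
\ee
\end{theorem}

Thus the worst-case communication rate of a unit-norm Hamiltonian is $\log d+O(1)$ qubits per unit time in each direction. There is no term of order $t\log(1/t)$, which would be the cost of announcing on which copies the interaction takes place. Such a term would make the rate infinite as $t\to0$.

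SIC implies SIE with the optimal leading term, and extends it to operational measures of entanglement. For every mixed state $\rho$ of $aABb$ we obtain
\be
\label{mixedSIE}
\left|E\big(U(t)\rho\, U(t)^\dag\big)-E(\rho)\right|\le |t|\,\|H\|\,(2\log d+7).
\ee
Here $E$ may be the distillable entanglement, the regularized relative entropy of entanglement, or the entanglement cost. For the first two measures we are not aware of an earlier bound of this form.

Our second result strengthens the entropy inequality itself. For a vector $|\phi\ra$ of $aA\otimes Bb$, let $\|\phi\|_*$ be the trace norm of its coefficient matrix. The {\it spectral entangling strength}~\cite{K25} is
\be
J(H)=\sup\ \big\|\,H\,|\alpha\ra_{aA}|\beta\ra_{Bb}\,\big\|_* ,
\ee
where the supremum is over all ancillas and all unit vectors $\alpha,\beta$. Let $r\le d^2$ be the operator Schmidt rank of $H$, that is, the least number of terms in a decomposition $H=\sum_k A_k\otimes B_k$. The vector $H|\alpha\ra|\beta\ra$ has Schmidt rank at most $r$, so $J(H)\le\sqrt r\,\|H\|$.

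\begin{theorem}
\label{thm:rank}
If $\|H\|\le1$ and $J(H)\le J$, then for all ancillas and all states $|\Psi\ra$,
\be
\label{Jbound}
|\Gamma(\Psi,H)|\le 2\log\left(J+\sqrt{1+J^2}\right)\le\log(4J^2+2).
\ee
In particular, every Hamiltonian of operator Schmidt rank $r$ obeys
\be
\label{rbound}
|\Gamma(\Psi,H)|\le\|H\|\log(4r+2).
\ee
For $J>1$, the supremum of $\Gamma$ under the constraints $\|H\|\le1$ and $J(H)\le J$ is at least $\log(4J^2-4)$. Hence it equals $2\log(2J)+O(J^{-2})$ as $J\to\infty$.
\end{theorem}

The dependence on $J$ is logarithmic, whereas it is linear in~\cite{K25}. The bound~(\ref{rbound}) does not involve the dimensions, and it improves on Eq.~(\ref{record}) whenever $4r+2<e\,d^2$. For nearly full rank, Eq.~(\ref{record}) keeps the smaller additive constant. We do not claim that $\gamma$ is optimal, and Theorem~\ref{thm:SIC} concerns many copies rather than a single one.

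Section~\ref{sec:examples} gives the two examples behind the lower bounds. Section~\ref{sec:reduction} derives Eq.~(\ref{mixedSIE}) from SIC and proves the converse~(\ref{converse}). Section~\ref{sec:SIC} constructs the protocol. Section~\ref{sec:rank} proves the upper bound in Theorem~\ref{thm:rank}. A signal processing lemma is proved in Appendix~A.

\section{Hamiltonians with large rates}
\label{sec:examples}

Both examples elaborate the rotation between a product state and a maximally entangled state found in~\cite{B07}.

{\bf A swap with a flag.} Let $D=\lfloor d/2\rfloor$. Let $A$ consist of a flag qubit and a $D$-dimensional system $A'$, and similarly for $B$. If $d$ is odd, we add an unused level on which $H$ vanishes. Define
\be
H=-i\,\big(|11\ra\la00|-|00\ra\la11|\big)\otimes \mathrm{SWAP}_{A'B'} ,
\ee
where the first factor acts on the two flags. This Hamiltonian has norm $1$ and Schmidt rank $r=2D^2$. Let $|\chi\ra$ be a product of maximally entangled states of rank $D$ on $aA'$ and on $B'b$, and put
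\[
|\Psi_\theta\ra=\cos\theta\,|00\ra|\chi\ra+\sin\theta\,|11\ra\,\mathrm{SWAP}|\chi\ra .
\]
Then $U(t)|\Psi_\theta\ra=|\Psi_{\theta+t}\ra$. Each party's flag distinguishes the two branches. Writing $h$ for the binary entropy and $I$ for the mutual information, we get
\[
S(aA)=h(\sin^2\theta)+2\sin^2\theta\,\log D,\qquad
I(a;Bb)=I(b;aA)=2\sin^2\theta\,\log D .
\]
As $\theta$ moves from $\pi/4-t/2$ to $\pi/4+t/2$, all three quantities increase by
\be
\label{increase}
2\sin(t)\,\log D .
\ee
In particular, $\Gamma(\Psi_{\pi/4},H)=2\log D=\log r-1$. So the leading terms in Eqs.~(\ref{mixedSIE}) and~(\ref{rbound}) are optimal.

{\bf A ladder.} Fix integers $N\ge1$ and $M\ge2$. For $k=0,\dots,M-1$, let $|\Phi_k\ra$ be a maximally entangled state of $AB$ with Schmidt rank $N^k$. We take the local supports of these states to be mutually orthogonal. Define
\[
H=-\frac i2\sum_{k=0}^{M-2}\big(|\Phi_{k+1}\ra\la\Phi_k|-|\Phi_k\ra\la\Phi_{k+1}|\big),\qquad
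|\Psi\ra=\frac1{\sqrt M}\sum_{k=0}^{M-1}|\Phi_k\ra .
\]
Then $\|H\|\le1$. The entropy of the evolved state is $-\sum_k w_k\log w_k+\sum_k k\,w_k\log N$, where $w_k$ is the weight of $|\Phi_k\ra$. At $t=0$ we have $\dot w_{M-1}=-\dot w_0=1/M$, and the other weights are stationary. Therefore
\be
\Gamma(\Psi,H)=(1-1/M)\log N .
\ee

To bound $J(H)$, take unit vectors $|\alpha\ra_{aA}$ and $|\beta\ra_{Bb}$. Let $\alpha_k,\beta_k$ be their projections onto the local supports of $|\Phi_k\ra$. The vector $\la\Phi_k|\alpha,\beta\ra$ of $ab$ has $\|\cdot\|_*$-norm at most $N^{-k/2}\|\alpha_k\|\,\|\beta_k\|$, by H\"older's inequality. Tensoring it with $|\Phi_{k\pm1}\ra$ multiplies this norm by $N^{(k\pm1)/2}$. Since $\sum_k\|\alpha_k\|\,\|\beta_k\|\le1$, we get
\[
J(H)\le\tfrac12\left(N^{1/2}+N^{-1/2}\right)\le\tfrac12\sqrt{N+3}.
\]
Choosing $N=\lfloor4J^2\rfloor-3$ and letting $M\to\infty$ proves the lower bound in Theorem~\ref{thm:rank}.

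\section{SIC implies SIE for mixed states}
\label{sec:reduction}

Call an entanglement measure $E$ {\it admissible} if it has three properties:
\begin{itemize}
\item it does not increase under LOCC;
\item it increases by at most $1$ when an EPR pair is added;
\item it is asymptotically continuous, that is, $|E(\rho)-E(\rho')|\le f(\|\rho-\rho'\|_1)(1+\log\dim)$ for some function $f$ tending to zero at zero.
\end{itemize}
Put $E^\infty(\rho)=\limsup_n E(\rho^{\otimes n})/n$. The entanglement of formation and the relative entropy of entanglement are admissible; see~\cite{W16} for their continuity. The regularization of the former is the entanglement cost~\cite{HHT01}, which equals $S(aA)$ on pure states. We write $E_D$ for the entanglement distillable by two-way LOCC.

\begin{lemma}
\label{lemma:monotones}
Let $(\qf,\qb)$ be achievable for $U$, and put $q=\qf+\qb$. Let $\rho$ be a state of $aABb$ and $\sigma=U\rho\,U^\dag$. Then:

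\noindent
(i) $E^\infty(\sigma)\le E^\infty(\rho)+q$ for every admissible $E$.

\noindent
(ii) $E_D(\sigma)\le E_D(\rho)+q$.

\noindent
(iii) For any state of $aABb$ and a reference system $R$, applying $U$ increases $I(R;Bb)$ by at most $2\qf$, and $I(R;aA)$ by at most $2\qb$.
\end{lemma}

\noindent
{\bf Proof:}
Replace every transmission by teleportation. Then LOCC converts $\rho^{\otimes n}$ and $nq+o(n)$ EPR pairs into a state within trace distance $o(1)$ of $\sigma^{\otimes n}$. For admissible $E$ this gives $E(\sigma^{\otimes n})\le E(\rho^{\otimes n})+nq+o(n)$, which proves~(i).

For~(ii) we may assume $E_D(\sigma)>q$. Fix $q<q'<q''<E_D(\sigma)$. For large $n$, LOCC converts $\rho^{\otimes n}$ and $k=\lceil nq'\rceil$ EPR pairs into $k'=\lfloor nq''\rfloor$ EPR pairs, with trace-norm error $\epsilon_n\to0$.

We first show that $E_D(\rho)>0$, using two facts from~\cite{HH99}. The isotropic state with overlap $2^{-k}$ with $k$ EPR pairs is separable. A state whose overlap with $k'$ EPR pairs exceeds $2^{-k'}$ is distillable. Feed the isotropic state into the conversion in place of the $k$ pairs. The output has overlap at least $2^{-k}(1-\epsilon_n)>2^{-k'}$ with $k'$ pairs, so $E_D(\rho)>0$.

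The initial $k$ pairs can thus be distilled from $O(n)$ copies of $\rho$. Now repeat the conversion $\nu_n$ times, each time reusing $k$ of the output pairs, where $\nu_n\to\infty$ and $\nu_n\epsilon_n\to0$. This distills at the rate $q''-q'$ with vanishing error. Letting $q'\to q$ and $q''\to E_D(\sigma)$ proves~(ii).

For~(iii), run the protocol on $n$ copies of the state and follow the mutual information between $R^n$ and everything Bob holds. Local operations and qubits sent by Bob cannot increase it. Each qubit sent by Alice increases it by at most $2$. By continuity of the conditional entropy~\cite{W16}, the simulation error changes its final value by $o(n)$. Dividing by $n$ gives the first claim, and the second is symmetric.
\qed

Parts (i) and (ii), applied to $U(t)$ and $U(-t)$, show that SIC implies Eq.~(\ref{mixedSIE}). For pure states this is SIE. Part~(iii), with $R=a$ and then with $R=b$, turns Eq.~(\ref{increase}) into the converse~(\ref{converse}).

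We note two further consequences of SIC. First, a qubit can be transmitted with two CNOT gates, and each of them is locally equivalent to $e^{i\pi Z\otimes Z/4}$. So the two-qubit Ising interaction, assisted by local operations, simulates many copies of any $U(t)$ in time $(\pi/2)|t|\,\|H\|(2\log d+7)$ per copy.

Second, SIC extends to many-body systems. Suppose that a Hamiltonian depending continuously on time consists of local terms and of terms $H_k(\tau)$ that cross the cut. Suppose that $H_k$ involves only a $d_k$-dimensional subsystem on one of the two sides. Then the rate
\[
\int\sum_k\|H_k(\tau)\|\,(\log d_k+\gamma)\,d\tau
\]
is achievable in each direction for the resulting evolution $U$. Indeed, achievable pairs add under composition and form a closed set. Write $U=U'e^{iG}$, where $U'$ is a Trotter approximation, and apply SIC to each factor of $U'$ and to $e^{iG}$. As the Trotter step shrinks, the cost of $U'$ tends to the integral. The cost of $e^{iG}$ tends to zero, because $\|G\|\to0$ and the total dimension is fixed.

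\section{Upper bound on the communication rate}
\label{sec:SIC}

We now prove the first part of Theorem~\ref{thm:SIC}. By rescaling and symmetry, we may assume that $\|H\|=1$, $t>0$, and $\dim A=d$.

The copies are grouped at two levels. Within a batch of $m$ copies, the evolution is carried out by about $mt$ steps of a quantum walk. In each step only one particle travels, and it is selected by an entangled index that is never transmitted. The walk also needs a reflection on the index, which we reduce to an equality test. Running $s$ batches side by side brings the cost of this test down to a constant per batch.

Let $m=2^\ell$ with $n^{2/3}\le m<2n^{2/3}$, and put $s=\lceil n/m\rceil$ and $T=mt$. Adding fewer than $m$ dummy copies, we may assume that there are $ms=n+o(n)$ copies.

{\bf The walk.} We use the qubitization method of Low and Chuang~\cite{LC19}. Consider one batch $A_1B_1,\dots,A_mB_m$. Give each party an $\ell$-qubit index register, and give Bob one more qubit $C$. The operator
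\[
V=H\otimes Z_C+\sqrt{I-H^2}\otimes X_C
\]
is a Hermitian unitary with $\la0|V|0\ra_C=H$. Define
\be
\hat V=\sum_{j,k}|j,k\ra\la j,k|\otimes V_{A_jB_kC},\qquad
P=\sum_{x\in\{0,1\}^\ell}|\tilde x,\tilde x\ra\la\tilde x,\tilde x|\otimes|0\ra\la0|_C .
\ee
Here $|\tilde x\ra$ is the Hadamard basis of an index register. Put $\hat R=2P-I$ and $W=\hat R\hat V$. The auxiliary registers start in the state
\[
|\Omega\ra=\frac1{\sqrt m}\sum_j|j,j\ra|0\ra_C=\frac1{\sqrt m}\sum_x|\tilde x,\tilde x\ra|0\ra_C .
\]
Expanding in the Hadamard basis gives $P|j,j\ra|0\ra=m^{-1/2}|\Omega\ra$. So for every state $|\psi\ra$ of the batch,
\[
P\hat V\,|\Omega\ra|\psi\ra=|\Omega\ra\,\bar H|\psi\ra,\qquad \bar H=\frac1m\sum_jH_{A_jB_j}.
\]
Since $\hat R|\Omega\ra=|\Omega\ra$, we have
\[
(W+W^\dag)|\Omega\ra|\psi\ra=(\hat R+I)\hat V|\Omega\ra|\psi\ra=2\,|\Omega\ra\,\bar H|\psi\ra .
\]
Consequently,
\be
\label{walk}
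e^{iT(W+W^\dag)/2}\,|\Omega\ra|\psi\ra=|\Omega\ra\; U(t)^{\otimes m}|\psi\ra .
\ee

We need two lemmas. The first is a version of generalized quantum signal processing~\cite{MW24,BMPW24}. The second is a version of the amortized equality protocol of Feder, Kushilevitz, Naor, and Nisan~\cite{FKNN95}. We include proofs because the constants matter.

\begin{lemma}
\label{lemma:qsp}
For every $T\ge1$ there are an integer $N\le T+2\sqrt T+5$, unit vectors $|y_0\ra,|y_1\ra\in\CC^4$, and decompositions $I=\Pi_k^++\Pi_k^0+\Pi_k^-$ of $\CC^4$ into orthogonal projectors, $k=1,\dots,N$, with the following property. For any unitary $W$ and any unit vector $|\xi\ra$, the operators
\[
G_k=\Pi_k^+\otimes W+\Pi_k^0\otimes I+\Pi_k^-\otimes W^\dag
\]
satisfy
\[
\left\|\,G_N\cdots G_1|y_0\ra|\xi\ra-|y_1\ra\,e^{iT(W+W^\dag)/2}|\xi\ra\right\|\le\epsilon_T:=3T^{1/8}e^{-T^{1/4}/2}.
\]
\end{lemma}

\begin{lemma}
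\label{lemma:equality}
Let $s\ge8$. Suppose Alice holds $x_1,\dots,x_s\in\{0,1\}^\lambda$ and Bob holds $y_1,\dots,y_s\in\{0,1\}^\lambda$. There is a classical protocol, using $O(s^2+\lambda s^{5/4})$ shared random bits, in which Bob finds the set $\{i:x_i=y_i\}$. On every input the error probability is at most $\delta_s=2^{-\Omega(s^{1/4})}$. All messages have fixed even lengths, and each party sends at most $\gamma s+o(s)$ bits, independently of $\lambda$.
\end{lemma}

Lemma~\ref{lemma:qsp} is proved in Appendix~A, and Lemma~\ref{lemma:equality} at the end of this section.

{\bf The ideal circuit.} Give Bob a four-dimensional register $Y$ for each batch, in the state $|y_0\ra$. By Lemma~\ref{lemma:qsp} and Eq.~(\ref{walk}), the circuit $G_N\cdots G_1$ applies $U(t)^{\otimes m}$ with error $\epsilon_T$. Write $O[\Pi]=\Pi\otimes O+(I-\Pi)\otimes I$ for an operator $O$ controlled by a projector $\Pi$ on $Y$. Then
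\[
G_k=\hat R[\Pi_k^+]\;\hat V[\Pi_k^++\Pi_k^-]\;\hat R[\Pi_k^-].
\]
Any product of controlled reflections $\hat R[\Pi]$ has the form
\be
Q_u=I\otimes P+u\otimes(I-P)
\ee
for some unitary $u$ on $Y$. Thus the circuit consists of $N$ controlled operations $\hat V$ and $N+1$ operations $Q_u$. The parties run it on all $s$ batches in parallel.

{\bf Implementing $\hat V$.} Controlled on her index $j$, Alice swaps $A_j$ with a $d$-dimensional message register, which she sends to Bob. Controlled on $Y$ and on his index $k$, Bob applies $V$ to the message, $B_k$, and $C$. He returns the message, and Alice undoes the swap. This is exact, and it restores the message register. For all $s$ batches together it costs $\lceil s\log d\rceil$ qubits in each direction.

{\bf Implementing $Q_u$.} The projector $P$ tests whether Alice's string $(x,0)$ equals Bob's string $(y,c)$. Here $x,y$ label the Hadamard bases of the indices, and $c$ is the value of $C$. Fix a value $\omega$ of the shared random bits. The parties run the protocol of Lemma~\ref{lemma:equality} coherently on these $s$ pairs of strings, with $\lambda=\ell+1$.

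The messages are sent by coherent superdense coding~\cite{H04}. To transmit two bits, the sender applies the corresponding Pauli operator to one half of an EPR pair and sends that half. The receiver then holds one of the four Bell states. Every operation is controlled on the party's strings and on the Bell states received so far. At the end Bob applies $u$ to the register $Y$ of each batch declared unequal. The parties then reverse all the message steps.

Whether or not the answer was correct, the reversal restores the EPR pairs exactly, so they can be reused. The net operation is a unitary $\tilde Q_{u,\omega}$ that is block diagonal with respect to the strings. It agrees with $Q_u^{\otimes s}$ on every block where the classical protocol is correct. Hence, for any unit vector $|\xi\ra$ that does not depend on $\omega$,
\be
\label{onestep}
\mathbb{E}_\omega\big\|(\tilde Q_{u,\omega}-Q_u^{\otimes s})|\xi\ra\big\|^2\le4\delta_s .
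\ee
Each party sends at most $(\gamma s+o(s))/2$ qubits in the forward run, and at most as many in the reversal.

{\bf Error.} The same $\omega$ is used in all steps. Write the difference between the actual and ideal circuits as a telescoping sum. In each term the factor $\tilde Q_{u,\omega}-Q_u^{\otimes s}$ acts on a state of the ideal circuit, which does not depend on $\omega$. So Eq.~(\ref{onestep}) applies to each term. For any pure input, including a reference system, the expected norm distance between the final vector and the desired one is at most
\[
2(N+1)\sqrt{\delta_s}+s\,\epsilon_T .
\]
Averaging over $\omega$ and discarding the auxiliary registers gives a channel whose diamond-norm error is at most twice this quantity. Since $s=\Theta(n^{1/3})$ and $T=\Theta(n^{2/3})$, the error vanishes faster than any inverse power of $n$.

{\bf Cost.} At the start Alice sends the random string $\omega$, halves of $s\ell$ EPR pairs for the states $|\Omega\ra$, and halves of $O(s)$ pairs for superdense coding. This takes $O(s^2+\ell s^{5/4})=o(n)$ qubits. After that each party sends at most
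\[
N\lceil s\log d\rceil+(N+1)(\gamma s+o(s))=nt\,(\log d+\gamma)+o(n)
\]
qubits, because $Ns\le nt+o(n)$. This proves SIC.

\medskip
\noindent
{\bf Proof of Lemma~\ref{lemma:equality}:}
The protocol has $L=\lceil s^{1/4}\rceil$ rounds. The parties keep a common set of active indices, initially $\{1,\dots,s\}$. In round $k$ they take fresh shared random vectors $z_i\in\{0,1\}^\lambda$. Alice computes $\alpha_i=z_i\cdot x_i$ and Bob computes $\beta_i=z_i\cdot y_i$ modulo $2$, both set to zero for inactive $i$. They determine $\Delta=\alpha\oplus\beta$ as described below, and deactivate the indices with $\Delta_i=1$. Bob's output is the final active set.

Suppose first that $\Delta$ is always determined correctly. An index with $x_i=y_i$ stays active forever. An index with $x_i\ne y_i$ is deactivated in round $k$ with probability $2^{-k}$, independently of the other indices. So the output is wrong with probability at most $s2^{-L}$. By Hoeffding's inequality, the weight of $\Delta$ in round $k$ is at most
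\[
w_k=s2^{-k}+s^{2/3}
\]
except with probability $\exp(-2s^{1/3})$. Since $s\ge8$, we have $1\le w_k\le s$. The set $\mathcal{B}_k$ of vectors of weight at most $w_k$ therefore satisfies
\[
\log|\mathcal{B}_k|\le w_k\log(es/w_k)\le s2^{-k}(k+\log e)+s^{2/3}\log(es).
\]

Let $b_k$ be the least even integer that is at least $\log|\mathcal{B}_k|+L$. Let $M_k$ be a fresh shared random binary matrix of size $b_k\times s$. Alice sends $M_k\alpha$, from which Bob computes $M_k\Delta$. He picks an element of $\mathcal{B}_k$ with this image, or the zero vector if there is none, and announces it using $b_k$ bits. If $\Delta\in\mathcal{B}_k$, the probability that another element of $\mathcal{B}_k$ has the same image is at most $|\mathcal{B}_k|2^{-b_k}\le2^{-L}$.

The total error probability is at most
\[
(s+L)2^{-L}+L\exp(-2s^{1/3})=2^{-\Omega(s^{1/4})}.
\]
The number of bits sent by each party is
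\[
\sum_{k=1}^Lb_k\le s\sum_{k\ge1}2^{-k}(k+\log e)+L\big(s^{2/3}\log(es)+L+2\big)=\gamma s+o(s).
\]
The vectors $z_i$ use $Ls\lambda$ random bits, and the matrices use $s\sum_kb_k=O(s^2)$.
\qed

\section{Upper bound on the entangling rate}
\label{sec:rank}

We prove Eq.~(\ref{Jbound}) by writing $\Gamma$ as the derivative of an analytic function. This device comes from the commutator estimates of Rochberg and Weiss~\cite{RW83}. The derivative is then bounded by a version of Bernstein's inequality for a strip.

\begin{lemma}
\label{lemma:strip}
Let $f$ be an entire function that is bounded on the strip $0\le\re z\le1/2$. Suppose that $f(z)\in[-1,1]$ for $\re z=0$, and that $|f(z)|\le J$ for $\re z=1/2$. Then $|\im f'(0)|\le2\arsinh J$.
\end{lemma}

We prove the lemma after applying it. Let $\|H\|\le1$ and $J(H)\le J$. Take a Schmidt decomposition $|\Psi\ra=\sum_j\sqrt{p_j}\,|u_j,v_j\ra$ across $aA\otimes Bb$, with all $p_j>0$. Put $H_{jk}=\la u_j,v_j|H|u_k,v_k\ra$. Then
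\[
\la u_j|\dot\rho_{aA}|u_j\ra=-2\sum_k\sqrt{p_jp_k}\,\im H_{jk}.
\]
Eigenvalues of $\rho_{aA}$ that vanish at $t=0$ are $O(t^2)$, and do not contribute to the derivative of the entropy. Since $\im H_{jk}$ is antisymmetric,
\be
\Gamma(\Psi,H)\,\ln2=\sum_{j,k}\sqrt{p_jp_k}\,(\ln p_j-\ln p_k)\,\im H_{jk}.
\ee
Define
\be
f(z)=\sum_{j,k}p_j^{1/2-z}\,p_k^{1/2+z}\,H_{jk}.
\ee
This finite sum of exponentials is entire and bounded on the strip. Since $\re H_{jk}$ is symmetric, $f'(0)=-i\,\Gamma(\Psi,H)\ln2$.

For $z=iy$ with $y$ real, $f(z)$ is the expectation of $H$ in the unit vector $\sum_kp_k^{1/2+iy}|u_k,v_k\ra$. It therefore lies in $[-1,1]$. For $\re z=1/2$ we have
\[
|f(z)|\le\sum_kp_k\sum_j|H_{jk}|.
\]
For fixed $k$, the numbers $H_{jk}$ are diagonal entries of the coefficient matrix of $H|u_k,v_k\ra$. The sum of their absolute values is at most the trace norm of that matrix, which is at most $J$. Thus $|f(z)|\le J$ on this line, and Lemma~\ref{lemma:strip} gives
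\[
|\Gamma(\Psi,H)|\le\frac{2\arsinh J}{\ln2}=2\log\left(J+\sqrt{1+J^2}\right).
\]
Finally, $(J+\sqrt{1+J^2})^2\le4J^2+2$. Applying the result to $H/\|H\|$ with $J=\sqrt r$ gives Eq.~(\ref{rbound}). This completes the proof of Theorem~\ref{thm:rank}.

\medskip
\noindent
{\bf Proof of Lemma~\ref{lemma:strip}:}
Let $g(\zeta)=|\im\arccos\zeta|$ be the Green function of the complement of $[-1,1]$. It is continuous and subharmonic on $\CC$, and it vanishes on $[-1,1]$. If $\zeta=\cos(\theta+i\eta)$ with $\theta,\eta$ real, then
\[
g(\zeta)=|\eta|,\qquad|\im\zeta|=|\sin\theta\,\sinh\eta|,\qquad|\zeta|^2=\cos^2\theta+\sinh^2\eta .
\]
It follows that
\[
\arsinh|\im\zeta|\le g(\zeta)\le\arsinh|\zeta| .
\]
The function $g(f(z))$ is subharmonic and bounded on the strip. It vanishes on the line $\re z=0$, and it is at most $\arsinh J$ on the line $\re z=1/2$. By the Phragm\'en--Lindel\"of principle, it is at most $2\re z\cdot\arsinh J$ in between. For real $x\in(0,1/2)$ we conclude that
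\[
\arsinh|\im f(x)|\le2x\arsinh J .
\]
Since $f(0)$ is real, dividing by $x$ and letting $x\to0$ proves the lemma.
\qed

\section*{Appendix A}

Here we prove Lemma~\ref{lemma:qsp}. By the spectral theorem, it suffices to treat the case where $W$ is a number $z$ with $|z|=1$. The argument follows the usual pattern of truncation, completion, and factorization~\cite{Ha19,MW24,BMPW24}.

{\bf Truncation.} Write $F(z)=e^{iT(z+1/z)/2}=\sum_kc_kz^k$, and put $\eta=T^{-1/4}\le1$. On the circles $|z|=e^{\pm\eta}$ we have $|F|\le e^{T\sinh\eta}$. Cauchy's estimate and $\sinh\eta\le\eta+\eta^3$ give
\[
|c_k|\le\exp\left(T\eta+T^{1/4}-|k|\eta\right).
\]
Let $K$ be the least odd integer with $K\ge T+2\sqrt T$. Then
\[
\sum_{|k|>K}|c_k|\le\frac{2e^{-T^{1/4}}}{e^\eta-1}\le\delta:=2T^{1/4}e^{-T^{1/4}}.
\]
Hence $f(z)=(1+\delta)^{-1}\sum_{|k|\le K}c_kz^k$ obeys $|f|\le1$ and $|f-F|\le2\delta$ on the unit circle.

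{\bf Completion.} By the Fej\'er--Riesz theorem, there is a Laurent polynomial $g$ with exponents in $[-K,K]$ such that $|f|^2+|g|^2=1$ on the unit circle. With $X$ the Pauli matrix, define the $4\times2$ matrix
\[
v(z)=\begin{pmatrix}f(zX)\\ g(zX)\end{pmatrix}.
\]
Diagonalizing $X$ shows that $v(z)$ is an isometry for $|z|=1$. Let $X|+\ra=|+\ra$ and $|y_1\ra=|+\ra\oplus0$. Then
\be
\label{qsperror}
\big\|v(z)|+\ra-F(z)|y_1\ra\big\|^2=|f-F|^2+|g|^2=2-2\re(f\bar F)\le4\delta\le\epsilon_T^2 .
\ee

{\bf Factorization.} Let $D(z)=\mathrm{diag}(z,1)$ and $w(z)=(D\oplus D)\,v\,D^{-1}$. The diagonal entries of $f(zX)$ and $g(zX)$ are even in $z$, and the off-diagonal entries are odd. So $w(z)=\sum_kw_kz^k$ is an isometry whose exponents lie in $\{-L,-L+2,\dots,L\}$, where $L=K+1$.

The coefficient of $z^{2L}$ in the identity $w^\dag w=I$ gives $w_{-L}^\dag w_L=0$. Let $\Pi$ project onto the range of $w_L$. Then $(I-\Pi)w_L=0$ and $\Pi w_{-L}=0$. Therefore
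\[
\big(z^{-1}\Pi+z(I-\Pi)\big)\,w(z)
\]
is an isometry of the same form, with $L-1$ in place of $L$. By induction,
\[
w(z)=E_L(z)\cdots E_1(z)\,w_*,\qquad E_k(z)=z\Pi_k+z^{-1}(I-\Pi_k),
\]
where the $\Pi_k$ are projectors and $w_*$ is a constant isometry.

We have $w_*D(z)=E_0(z)\,w_*$, where $E_0(z)=z\Pi_0+(I-\Pi_0)$ and $\Pi_0=w_*|0\ra\la0|w_*^\dag$. Setting $|y_0\ra=w_*|+\ra$, we arrive at
\[
v(z)|+\ra=(D\oplus D)^{-1}E_L(z)\cdots E_1(z)\,E_0(z)\,|y_0\ra .
\]
This is a product of $N=K+3\le T+2\sqrt T+5$ factors of the required form. Together with Eq.~(\ref{qsperror}), it proves the lemma.
\qed

\begin{thebibliography}{99}

\bibitem{B07} S.~Bravyi, Upper bounds on entangling rates of bipartite Hamiltonians, Phys. Rev. A {\bf 76}, 052319 (2007).

\bibitem{VMV13} K.~Van Acoleyen, M.~Mari\"en, and F.~Verstraete, Entanglement rates and area laws, Phys. Rev. Lett. {\bf 111}, 170501 (2013).

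\bibitem{A14} K.~M.~R.~Audenaert, Quantum skew divergence, J. Math. Phys. {\bf 55}, 112202 (2014).

\bibitem{S26} A.~Stottmeister, Sharp quantum entropy mixing rates and the operator layer cake theorem, arXiv:2609.39814.

\bibitem{K25} D.~Kim et al., Spectral small-incremental-entangling: breaking quasi-polynomial complexity barriers in long-range interacting systems, arXiv:2509.12014.

\bibitem{V15} A.~Vershynina, Entanglement rates for bipartite open systems, Phys. Rev. A {\bf 92}, 022311 (2015).

\bibitem{CDKL01} J.~I.~Cirac, W.~D\"ur, B.~Kraus, and M.~Lewenstein, Entangling operations and their implementation using a small amount of entanglement, Phys. Rev. Lett. {\bf 86}, 544 (2001).

\bibitem{Be07} D.~W.~Berry, Implementation of multipartite unitary operations with limited resources, arXiv:quant-ph/0608137.

\bibitem{FSXZ26} T.~Feng, J.~Sun, Y.~Xiao, and Q.~Zhao, Distributed Trotterization with optimal time-scaling entanglement cost, arXiv:2608.25896.

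\bibitem{BHLS03} C.~H.~Bennett, A.~W.~Harrow, D.~W.~Leung, and J.~A.~Smolin, On the capacities of bipartite Hamiltonians and unitary gates, IEEE Trans. Inf. Theory {\bf 49}, 1895 (2003).

\bibitem{AHS20} A.~Anshu, A.~W.~Harrow, and M.~Soleimanifar, From communication complexity to an entanglement spread area law in the ground state of gapped local Hamiltonians, arXiv:2004.15009.

\bibitem{F24} T.~Feng, J.~Xu, W.~Yu, Z.~Ye, P.~Yao, and Q.~Zhao, Distributed quantum simulation, arXiv:2411.02881.

\bibitem{HL11} A.~W.~Harrow and D.~W.~Leung, A communication-efficient nonlocal measurement with application to communication complexity and bipartite gate capacities, IEEE Trans. Inf. Theory {\bf 57}, 5504 (2011).

\bibitem{W16} A.~Winter, Tight uniform continuity bounds for quantum entropies, Commun. Math. Phys. {\bf 347}, 291 (2016).

\bibitem{HHT01} P.~M.~Hayden, M.~Horodecki, and B.~M.~Terhal, The asymptotic entanglement cost of preparing a quantum state, J. Phys. A {\bf 34}, 6891 (2001).

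\bibitem{HH99} M.~Horodecki and P.~Horodecki, Reduction criterion of separability and limits for a class of distillation protocols, Phys. Rev. A {\bf 59}, 4206 (1999).

\bibitem{LC19} G.~H.~Low and I.~L.~Chuang, Hamiltonian simulation by qubitization, Quantum {\bf 3}, 163 (2019).

\bibitem{MW24} D.~Motlagh and N.~Wiebe, Generalized quantum signal processing, PRX Quantum {\bf 5}, 020368 (2024).

\bibitem{BMPW24} D.~W.~Berry, D.~Motlagh, G.~Pantaleoni, and N.~Wiebe, Doubling the efficiency of Hamiltonian simulation via generalized quantum signal processing, Phys. Rev. A {\bf 110}, 012612 (2024).

\bibitem{FKNN95} T.~Feder, E.~Kushilevitz, M.~Naor, and N.~Nisan, Amortized communication complexity, SIAM J. Comput. {\bf 24}, 736 (1995).

\bibitem{H04} A.~W.~Harrow, Coherent communication of classical messages, Phys. Rev. Lett. {\bf 92}, 097902 (2004).

\bibitem{RW83} R.~Rochberg and G.~Weiss, Derivatives of analytic families of Banach spaces, Ann. of Math. {\bf 118}, 315 (1983).

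\bibitem{Ha19} J.~Haah, Product decomposition of periodic functions in quantum signal processing, Quantum {\bf 3}, 190 (2019).

\end{thebibliography}

\end{document}
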